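\documentclass[12pt]{iopart}
\usepackage{amssymb}

\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\eqref}[1]{(\ref{#1})}
\newcommand{\trc}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\proofend}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Local induced actions in every even dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Westra and Zohren integrated the two dimensional Weyl anomaly to a local, diffeomorphism invariant action by giving up local Lorentz invariance. We give a closed formula for such an action for the Euler anomaly in every even dimension $D$. It needs only the metric and one unit vector field, and in the proper-time gauge it contains only first time derivatives. We then determine, for every proper closed connected subgroup $H$ of $SO(D)$, exactly which Weyl anomalies have a local action that is invariant under local $H$ rotations. The Euler anomaly has one if and only if a maximal torus of $H$ fixes a vector. Pontryagin anomalies face an obstruction which can persist when all local rotations are given up.
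\end{abstract}

\maketitle

\section{The local action for the Euler anomaly}

Consider conformal matter on an oriented Riemannian manifold of dimension $D=2n$, with vielbein $e^a$, spin connection $\omega$ and curvature two-form $R$. Integrating out the matter gives an induced action. Its response to a rescaling $\delta_\sigma e^a=\sigma e^a$ is the Weyl anomaly,
\beq \label{anom}
\delta_\sigma S_{ind}=\int\sigma\,\cA .
\eeq
Up to variations of local functionals of the metric, the $D$-form $\cA$ is a sum of Weyl invariant densities and a multiple of the Euler form \cite{DS,Boulanger},
\beq
E=\langle R^n\rangle,\qquad
\langle X_1,\ldots,X_n\rangle=\epsilon_{a_1b_1\ldots a_nb_n}X_1^{a_1b_1}\wedge\ldots\wedge X_n^{a_nb_n}.
\eeq
The standard solutions of \eqref{anom} are nonlocal \cite{Polyakov,Riegert} or contain a dilaton \cite{KS,HHJ,Kuzenko}. For $D=2$, Westra and Zohren \cite{WZ} gave a local solution in terms of the vielbein\footnote{The corresponding counterterm also appears in \cite{Solodukhin}.} and asked whether one exists for $D=4$.

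The closest later result is due to Arav, Chapman and Oz \cite{ACO}. They computed the Weyl cohomology in the presence of a foliation in up to $3+1$ dimensions. They found that the Euler density becomes a coboundary in $1+1$ and $3+1$ dimensions, while the Weyl squared and Pontryagin densities do not. Here we treat all even dimensions, all patterns of Lorentz breaking and all anomalies of the metric, and we need no foliation.

We call a form \emph{local} if its frame components are polynomials in the components of $\omega$ and their frame derivatives, and if it is unchanged by constant rescalings of $e^a$. Such forms are covariant under diffeomorphisms. A local form is \emph{$H$-local} if it is also invariant under local rotations in a subgroup $H\subset SO(D)$, and \emph{metric} if this holds for $H=SO(D)$. An \emph{anomaly} is a local $D$-form which obeys the Wess-Zumino condition, that is, $\int\sigma_1\delta_{\sigma_2}\cA$ is symmetric in $\sigma_1,\sigma_2$. An \emph{$H$-local action} for $\cA$ is the integral of an $H$-local $D$-form which solves \eqref{anom} for all $\sigma$ of compact support.\footnote{Nothing is gained by admitting dimensionful couplings, or Lagrangians that are merely smooth near the flat frame. Replace $e^a$ by $e^a/\lambda$ and Taylor expand in $\lambda$. The term of order $\lambda^0$ is local in our sense and has the same anomaly.} From now on $H$ is closed, connected and different from $SO(D)$.

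We first build a Weyl gauge field from the vielbein. For a one-form $v=v_ae^a$ put
\beq
\bar v^{ab}=e^av^b-e^bv^a .
\eeq
The map $v\mapsto\bar v$ is Weyl invariant, and $e^a\to\rme^{\tau}e^a$ sends $\omega$ to $\omega+\overline{d\tau}$. Split $\mathfrak{so}(D)=\hh\oplus\mm$ orthogonally, where $\hh$ is the Lie algebra of $H$. The projection $\bar v_\mm$ vanishes only for $v=0$, because the rotations in all planes through a nonzero vector generate $\mathfrak{so}(D)$. Hence there is a unique one-form $A$ which minimizes $|(\omega-\bar A)_\mm|^2$ at each point. It is linear in the $H$-tensor $\omega_\mm$, so it is $H$-local, and it transforms as
\beq
A\to A+d\tau .
\eeq
For the trivial group, and for the stabilizer of a unit vector $u=e_0$, one finds
\begin{eqnarray}
H=1:&\qquad& A^b=\frac{1}{D-1}\,\omega_a{}^{ab},\\
H=SO(D-1):&\qquad& A_\mu=\frac{\nabla\cdot u}{D-1}\,u_\mu-u^\nu\nabla_\nu u_\mu . \label{aether}
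\end{eqnarray}
The second expression is familiar from conformal hydrodynamics \cite{Loganayagam}.

Let $F=dA$ and $\omega_s=\omega-s\bar A$. The curvature of $\omega_s$ is
\beq \label{Rs}
\fl R_s^{ab}=R^{ab}+e^a\wedge Y_s^b-e^b\wedge Y_s^a,\qquad
Y_s^a=s\,\cD_0A^a+s^2\Big(A^aA-\frac12A^2e^a\Big),
\eeq
where $\cD_s$ is the covariant exterior derivative of $\omega_s$ and $A^2=A_aA^a$. In particular
\beq \label{bianchi}
R_s^{ab}\wedge e^b=sF\wedge e^a .
\eeq
The endpoint $\hat\omega=\omega_1$, its curvature $\hat R$ and $\hat E=\langle\hat R^n\rangle$ are Weyl invariant. We integrate $E-\hat E$ and $\hat E$ separately.

\begin{lemma} \label{lemB}
For any one-form $A$ with $\delta_\sigma A=d\sigma$, closed or not, the form
\beq
B=-n\int_0^1s\,ds\;A\wedge\langle\bar A,R_s^{n-1}\rangle
\eeq
satisfies $\delta_\sigma\int B=\int\sigma(E-\hat E)$.
\end{lemma}

\noindent\emph{Proof.} Write $\Lambda_s(v,w)=v\wedge\langle\bar w,R_s^{n-1}\rangle$. We claim that
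\beq \label{swap}
\Lambda_s(v,w)-\Lambda_s(w,v)=(n-1)\,sF\wedge\langle\bar v,\bar w,R_s^{n-2}\rangle .
\eeq
Let $\epsilon(\ldots)$ denote the contraction of all frame indices with $\epsilon$, in the order written. The tensor $v^aw^be^cR_s^{n-1}$ has $D+1$ frame indices, so its antisymmetrization vanishes. Contract one index of the antisymmetrization with a vielbein, wedged from the left, and the others with $\epsilon$. Using \eqref{bianchi} this gives
\beq
\fl v\wedge\epsilon(w,e,R_s^{n-1})-w\wedge\epsilon(v,e,R_s^{n-1})=2(n-1)\,sF\wedge\epsilon(v,w,e,e,R_s^{n-2}).
\eeq
This is \eqref{swap}, since $\langle\bar w,\ldots\rangle=-2\epsilon(w,e,\ldots)$ and $\langle\bar v,\bar w,\ldots\rangle=-4\epsilon(v,w,e,e,\ldots)$.

Now put $\xi=d\sigma$. We have $\delta_\sigma R_s=(1-s)\cD_s\bar\xi$ and $\partial_sR_s=-\cD_s\bar A$, so
\beq
\fl \delta_\sigma\Lambda_s(A,A)=\Lambda_s(\xi,A)+\Lambda_s(A,\xi)+(1-s)(n-1)\,A\wedge\langle\bar A,\cD_s\bar\xi,R_s^{n-2}\rangle .
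\eeq
Up to the exterior derivative of a multiple of $A\wedge\langle\bar A,\bar\xi,R_s^{n-2}\rangle$, the last term equals
\beq
\fl -(1-s)\big(\partial_s\Lambda_s(A,\xi)+\Phi_s\big),\qquad \Phi_s=(n-1)F\wedge\langle\bar A,\bar\xi,R_s^{n-2}\rangle .
\eeq
Multiply by $s$ and integrate by parts in $s$. There are no boundary terms, and
\beq
\fl \delta_\sigma\int B=-n\int\!\!\int_0^1ds\,\Big[s\Lambda_s(\xi,A)+(1-s)\big(\Lambda_s(A,\xi)-s\Phi_s\big)\Big].
\eeq
By \eqref{swap} the square bracket is $\Lambda_s(\xi,A)$. The lemma now follows from the transgression formula $E-\hat E=n\,d\int_0^1ds\,\langle\bar A,R_s^{n-1}\rangle$. \proofend

To integrate $\hat E$, split $\hat\omega=\Gamma+\kappa$ into an $H$-connection $\Gamma=\hat\omega_\hh$ and a tensor $\kappa=\hat\omega_\mm$. Both are Weyl invariant. So is the $H$-local transgression form, which for $H=SO(D-1)$ is Chern's \cite{Chern},
\beq
\Pi=n\int_0^1dr\,\langle\kappa,R_{\Gamma+r\kappa}^{\,n-1}\rangle,\qquad d\Pi=\hat E-\langle R_\Gamma^n\rangle .
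\eeq
Here $R_\Gamma$ denotes the curvature of $\Gamma$. The variation of $-\int A\wedge\Pi$ is $\int\sigma\,d\Pi$. Adding Lemma \ref{lemB} proves our first result.

\begin{theorem} \label{thmE}
In every even dimension the $H$-local functional
\beq \label{result}
S_E=-\int A\wedge\left(\Pi+n\int_0^1s\,ds\,\langle\bar A,R_s^{n-1}\rangle\right)
\eeq
satisfies $\delta_\sigma S_E=\int\sigma\,(E-\langle R_\Gamma^n\rangle)$. It is therefore an action for the Euler anomaly whenever the Pfaffian vanishes on $\hh$, in particular for $H=1$ and $H=SO(D-1)$.
\end{theorem}

For $H=1$ this is a teleparallel action, invariant under constant rotations of the frame. For $H=SO(D-1)$ it is an Einstein-aether action which depends only on $g_{\mu\nu}$ and $u^\mu$. It is then defined on every closed oriented manifold of Euler characteristic zero, since these carry a unit vector field. The topological restriction cannot be dropped, because constant $\sigma$ in \eqref{anom} forces $\int E=0$.

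For $D=2$ we have $\hat\omega=0$ and $S_E=\int\sqrt g\,A^2$, which is half the Yang-Mills like action $S_F$ of \cite{WZ} without its cosmological term. For $D=4$, inserting \eqref{Rs} and integrating by parts gives
\beq \label{four}
\fl S_E=-\int A\wedge\Pi-\int d^4x\sqrt g\,\Big(4G^{\mu\nu}A_\mu A_\nu-8A^2\,\nabla\cdot A+6(A^2)^2\Big),
\eeq
where $G^{\mu\nu}$ is the Einstein tensor and
\begin{eqnarray}
\fl H=1:&\quad&\Pi=\epsilon_{abcd}\,\hat\omega^{ab}\wedge\Big(d\hat\omega+\frac23\hat\omega\wedge\hat\omega\Big)^{cd},\\
\fl H=SO(3):&\quad&\Pi=4\epsilon_{abcd}\,u^b\,\cD_1u^a\wedge\Big(\hat R^{cd}+\frac23\cD_1u^c\wedge\cD_1u^d\Big).
\end{eqnarray}
Vector-tensor Lagrangians like the second term of \eqref{four} arise from dimensionally continuing Lovelock terms in Weyl geometry \cite{CFH,tower}, and that continuation is one way to guess $B$.

\section{Which anomalies have a local action}

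We now allow an arbitrary metric anomaly and take $D\geq4$. Call an $H$-local form \emph{invariant} if it is unchanged by local Weyl transformations. Two facts are proved in the appendices.

\begin{proposition} \label{propA}
{\rm(i)} Every $H$-local anomaly is the sum of an invariant form and an anomaly which has an $H$-local action.
{\rm(ii)} An invariant $D$-form has an $H$-local action if and only if it equals $dJ$ with $J$ invariant.
{\rm(iii)} A metric anomaly of the form $dV$, with $V$ metric, has an $H$-local action.
\end{proposition}

\begin{proposition} \label{propB}
Let $\Theta(x,X)$ be an $H$-invariant polynomial on $\mathbb{R}\oplus\hh$, homogeneous of degree $n$. If $\Theta(F,R_\Gamma)=dJ$ with $J$ invariant, then $\Theta=0$.
\end{proposition}

We also use the covariant Poincar\'e lemma \cite{Gilkey,BDK}. It concerns a metric $q$-form which is identically closed if $q<D$, or has vanishing Euler-Lagrange derivative if $q=D$. Such a form is the sum of a characteristic form of $R$ and the exterior derivative of a metric form. The characteristic forms are the polynomials in the $\trc R^{2k}$ and the multiples of $E$.

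Suppose that a metric anomaly $\cA$ has a local action. The variation of the Lagrangian contains $\sigma$ only through its derivatives, so $\cA$ is the exterior derivative of a local form. Its Euler-Lagrange derivative therefore vanishes, and
\beq \label{topo}
\cA=aE+p(\trc R^2,\trc R^4,\ldots)+dV
\eeq
with a constant $a$, a polynomial $p$ and a metric form $V$. It remains to decide which anomalies of this form have an action. The first two terms are anomalies by themselves, hence so is $dV$, and Proposition \ref{propA}(iii) disposes of it. Theorem \ref{thmE} replaces $E$ by $\langle R_\Gamma^n\rangle$.

For the Pontryagin term write $R^{ab}=W^{ab}+e^a\wedge P^b-e^b\wedge P^a$, with $W$ the Weyl and $P$ the Schouten tensor, and put $f^a=P^a+Y_1^a$. By \eqref{Rs}, $\hat R^{ab}-W^{ab}=e^a\wedge f^b-e^b\wedge f^a$. This equation determines $f$, so $f\to\rme^{-\tau}f$ under Weyl transformations. Consider the conformal Cartan connection and its block diagonal reduction,
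\beq
\mathcal{W}=\left(\begin{array}{ccc}A&-f^T&0\\ e&\hat\omega&f\\0&-e^T&-A\end{array}\right),\qquad
\mathcal{W}_0=\left(\begin{array}{ccc}A&0&0\\0&\Gamma&0\\0&0&-A\end{array}\right).
\eeq
A Weyl transformation acts on both as the gauge transformation $\mathrm{diag}(\rme^\tau,1,\rme^{-\tau})$, and a local $H$ rotation also acts on both as one gauge transformation. The transgression forms between them are therefore invariant.

Since $\cD_1e^a=A\wedge e^a$ and $f^a\wedge e^a=F$, the curvature of $\mathcal{W}$ is block upper triangular with diagonal $(0,W,0)$. The trace of its $2k$-th power is $\trc W^{2k}$, which equals $\trc R^{2k}$ \cite{Avez}. For $\mathcal{W}_0$ the same trace is $\trc R_\Gamma^{2k}+2F^{2k}$. Thus \eqref{topo} differs from $\Theta(F,R_\Gamma)$ by an anomaly with an $H$-local action, where
\beq \label{theta}
\Theta(x,X)=a\langle X^n\rangle+p(\trc X^2+2x^2,\ \trc X^4+2x^4,\ \ldots).
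\eeq
Propositions \ref{propA}(ii) and \ref{propB} now give the classification.

\begin{theorem} \label{thmC}
Let $D\geq4$ be even and let $H$ be a proper closed connected subgroup of $SO(D)$. A metric anomaly has an $H$-local action if and only if it has the form \eqref{topo} and the polynomial \eqref{theta} vanishes for all $x\in\mathbb{R}$ and $X\in\hh$.
\end{theorem}

\emph{The Euler anomaly.} On a Cartan subalgebra of $\hh$ the Pfaffian is proportional to the product of the $n$ rotation angles. Hence $E$ has an $H$-local action exactly when a maximal torus of $H$ fixes a nonzero vector, and then \eqref{result} is one. For example $SO(k)\times SO(D-k)$ can be kept for odd $k$ but not for even $k$, and neither $U(n)$ nor $SU(n)$ can be kept. The full group $SO(D)$ is excluded by $\int E\neq0$ on the sphere. Since $SO(D-1)$ is a maximal connected subgroup, the symmetry of the aether action cannot be enlarged.

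\emph{Pontryagin anomalies.} For $H=1$ the condition is $p(2,2,\ldots)=0$. The four dimensional density $\trc R^2$ therefore has no local action for any $H$, although it is locally a total derivative. In eight dimensions the second Pontryagin form, which is proportional to $(\trc R^2)^2-2\trc R^4$, has a teleparallel action. It has none for $H\neq1$, since $\Theta$ then contains $4x^2\trc X^2$.

\emph{Other Weyl invariants.} An invariant with a nonzero Euler-Lagrange derivative has no local action for any $H$. Invariants that are total divergences, such as the two in eight dimensions (see \cite{AABOR}), have one for every $H$.

In particular the Weyl squared anomaly in four dimensions admits no smooth local Lagrangian. It does admit a nonsmooth one, in which the scalar $W^2=W_{abcd}W^{abcd}$ acts as a compensator, in the spirit of \cite{Kuzenko}. The functional
\beq \label{full}
S=\frac{1}{16\pi^2}\left(a\,S_E-\frac c4\int d^4x\sqrt g\;W^2\log\frac{\mu^4}{W^2}\right)
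\eeq
has the anomaly $(aE-c\sqrt g\,W^2d^4x)/16\pi^2$. For $N$ conformal scalars $a=N/360$ and $c=N/120$. The last Lagrangian is a $C^1$ function of the curvature, also where $W=0$, and Theorem \ref{thmC} shows that for $c\neq0$ it has no replacement that is smooth near the flat frame.

\section{Choosing a gauge}

In the conformal gauge $e^a=\rme^\varphi dx^a$ we have $A=d\varphi$ and $\hat\omega=0$, so $\Pi=0$. The action vanishes at $\varphi=0$ and its variation is $E$, so it is the Wess-Zumino action for the conformal factor. In four dimensions \eqref{four} becomes
\beq
S_E=-\int d^4x\,\Big(4(\partial\varphi)^2\,\partial^2\varphi+2(\partial\varphi)^4\Big),
\eeq
the dilaton interaction of \cite{KS}.

In the proper-time gauge the metric is $dt^2+h_{ij}dx^idx^j$, and we take $H=SO(D-1)$ with $u=\partial_t$. Let $K^i=K^i{}_je^j=\omega^{i0}$ be the extrinsic curvature of the slices and $\rho^{ij}$ their intrinsic curvature two-form. Then \eqref{aether} gives $A=\theta\,dt$ with $\theta=\trc K/(D-1)$. Because of the overall factor $A$, only the spatial components of the bracket in \eqref{result} contribute. With $\epsilon_{ij\ldots}=\epsilon_{0ij\ldots}$ define
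\beq
Q(K)=2n\int_0^1dr\;\epsilon\big(K,(\rho-r^2K\wedge K)^{n-1}\big),
\eeq
whose variation with respect to $K$ is $2n\,\epsilon(\delta K,(\rho-K\wedge K)^{n-1})$. Put $K_s=K-s\theta h$. On a slice the Gauss equation gives $R_s^{ij}=\rho^{ij}-K_s^i\wedge K_s^j$, and therefore
\beq
\Pi=-Q(K_1),\qquad n\langle\bar A,R_s^{n-1}\rangle=\partial_sQ(K_s).
\eeq
Integration by parts in $s$ cancels $\Pi$ and leaves
\beq \label{pt}
S_E=\int\theta\,dt\wedge\int_0^1ds\;Q(K-s\theta h).
\eeq
This contains only first time derivatives, in every dimension and without any symmetry assumption on $h_{ij}$.

For $D=4$ one has $Q=-8\sqrt h\,(\mathsf{G}^{ij}K_{ij}+\det K^i{}_j)\,d^3x$, where $\mathsf{G}^{ij}$ is the Einstein tensor of the slice. In terms of the shear $\Sigma=K-\theta h$ and the scalar curvature $\mathsf{R}$ of the slice,
\beq
\fl S_E=\int dt\,d^3x\sqrt h\,\Big[2\theta^2\big(\mathsf{R}+\trc\Sigma^2-\theta^2\big)-8\theta\Big(\mathsf{G}^{ij}\Sigma_{ij}+\frac13\trc\Sigma^3\Big)\Big].
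\eeq
If $h=l(t)^2\gamma$, where $\gamma$ has constant curvature $k$ and volume $v$, then \eqref{pt} reduces to
\beq
S_E=D!\;v\int\frac{dt}{l}\int_0^{\dot l}dy\,(\dot l-y)(k-y^2)^{n-1}.
\eeq
For $D=2$ this is $v\int dt\,\dot l^2/l$, the kinetic term which \cite{WZ} relates to causal dynamical triangulations. For $D=4$ it is $v\int dt\,(12k\dot l^2-2\dot l^4)/l$.

\section{Discussion and outlook}

The exchange of nonlocality for Lorentz breaking found in \cite{WZ} works for the Euler anomaly in every even dimension, at the cost of a single preferred direction. Theorem \ref{thmC} describes how far it can be taken for any other anomaly. The condition on $H$ fits the descent of the Euler anomaly from the Pfaffian of $SO(D+1,1)$ \cite{ACTY}, since that polynomial restricts to a multiple of $x\langle X^n\rangle$ on dilatations and $H$ rotations.

The computations of \cite{ACO} indicated that all Lifshitz scale anomalies are of type B, that is, equivalent to invariant densities. The proof of Proposition \ref{propA}(i) establishes this for every dynamical exponent $z\neq0$ and every spatial dimension, as we show at the end of Appendix A.

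The anomaly determines an action only up to Weyl invariant functionals. The true induced action thus differs from \eqref{full} by such a functional, in general nonlocal, which restores local Lorentz invariance. We have not computed it. Whether the term \eqref{pt} can be identified in four dimensional causal dynamical triangulations also remains open.

\appendix

\section{With a Weyl gauge field every anomaly is an invariant density}

This appendix proves Proposition \ref{propA}. For an independent Weyl gauge field in $D=2,4$ the cohomology was computed directly in \cite{PZ}. Our argument for (i) and (ii) uses only the field $A$ and a Weyl invariant torsion free connection $\hat\nabla$. For the latter we take the Weyl connection, defined by $\hat\nabla g=2A\otimes g$.

Let $\tau$ be an auxiliary scalar which does not transform. Let $\cG_m$ be the space of forms which are $H$-local and invariant in the geometry, and homogeneous polynomials of degree $m$ in the derivatives of $\tau$. They do not contain $\tau$ undifferentiated, and $\cG_0$ consists of the invariant forms.

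For an $H$-local form $\alpha$, the expression $\alpha[\rme^\tau e]$ is a polynomial in the derivatives of $\tau$. We call its degree $m$ the \emph{order} of $\alpha$, and its top part $\alpha_m$ the \emph{symbol}. The symbol is unchanged when $\tau$ is shifted by a fixed function, so it lies in $\cG_m$. Order zero means that $\alpha$ is invariant.

Conversely, any $\beta\in\cG_m$ is a polynomial in the independent tensors $\hat\nabla_{(\mu_1}\!\ldots\hat\nabla_{\mu_k)}\tau$, $k\geq1$, with invariant coefficients. Replacing these tensors by $\hat\nabla_{(\mu_1}\!\ldots\hat\nabla_{\mu_{k-1}}A_{\mu_k)}$ gives an $H$-local form $\beta(A)$ with symbol $\beta$.

We need Wald's lemma \cite{Wald}. Let a $q$-form, $q<D$, be polynomial in a tensor field $\phi$ and its derivatives, vanish at $\phi=0$, and be closed for all $\phi$. Then it is the exterior derivative of a form of the same kind. The coefficients of this primitive are obtained covariantly from the original coefficients and any chosen torsion free connection. For $q=D$ the same follows by partial integration if the integral vanishes for all $\phi$ of compact support, and we take this as the meaning of ``closed'' in top degree. The next lemma is a covariant version of a flat space statement, see \cite{CH}.

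\begin{lemma} \label{lemP}
Let $\alpha\in\cG_m$, $m\geq1$, be a closed $q$-form. Then $\alpha=d\beta+d\tau\wedge C$ with $\beta\in\cG_m$ and $C\in\cG_0$ closed. If $m\geq2$ then $C=0$.
\end{lemma}

\noindent\emph{Proof.} We use induction on $q$. For $q=0$ Wald's lemma gives $\alpha=0$. In general, applied with $\hat\nabla$, it gives
\beq
\alpha=d\sum_{j=0}^r\tau^j\beta_j,\qquad\beta_j\in\cG_{m-j}.
\eeq
If $r=0$ we are done. Otherwise the coefficient of $\tau^r$ shows that $d\beta_r=0$, and there are three cases.

If $r<m$, the induction hypothesis gives $\beta_r=d\gamma+d\tau\wedge C$. Then $\tau^r\beta_r$ differs from $-r\tau^{r-1}d\tau\wedge\gamma$ by an exact form, so $r$ can be lowered.

If $r=m\geq2$, the coefficient of $\tau^{m-1}$ shows that $m\tau\beta_m+\beta_{m-1}$ is closed. By Wald's lemma it equals $d(\tau\gamma_0+\gamma_1)$ with $\gamma_j\in\cG_j$. So $m\beta_m=d\gamma_0$, and $r$ can be lowered in the same way.

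If $r=m=1$, then $\alpha=d\beta_0+d\tau\wedge\beta_1$ as required. \proofend

\noindent\emph{Proof of (i).} Let $\cA$ have order $m\geq1$. In the Wess-Zumino condition take $\sigma_1=1$ near the support of $\sigma_2$. This gives $\int\delta_{\sigma_2}\cA=0$, so $\cA_m$ is closed in the above sense. By Lemma \ref{lemP}, $\cA_m=d\beta+d\tau\wedge C$. The Wess-Zumino condition also says that the linearization of $\cA_m$ in $\tau$ is self-adjoint. Hence $\cA_m$ is the variational derivative with respect to $\tau$ of
\beq
\frac1{m+1}\int\tau\cA_m=\int\ell,\qquad \ell=-\frac{d\tau\wedge\beta}{m+1}\in\cG_{m+1}.
\eeq
The anomaly of $\int\ell(A)$ therefore has order $m$ and symbol $\cA_m$. Subtracting it lowers the order of $\cA$, and we repeat until the order is zero. \proofend

\noindent\emph{Proof of (ii).} If $I=dJ$ with $J$ invariant, then $-\int A\wedge J$ is an action for $I$. Conversely let $\int L$ be an action for an invariant form $I$, so that $\int(L[\rme^\tau e]-L[e])=\int\tau I$. If $L$ has order $m\geq2$, then $\int L_m=0$, so $L_m=d\beta$ by Lemma \ref{lemP}. Replacing $L$ by $L-d(\beta(A))$ lowers the order and does not change the anomaly. Once the order is at most one, $L[\rme^\tau e]-L[e]$ lies in $\cG_1$. Partial integration with $\hat\nabla$ turns it into $-d\tau\wedge J$ with $J$ invariant, and so $I=dJ$. \proofend

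\noindent\emph{Proof of (iii).} Split $V$ into a part that is independent of the orientation and a \emph{twisted} part that changes sign with it. A metric form independent of the orientation is a polynomial in the $\trc R^{2k}$ \cite{ABP}. Since $V$ has odd degree, it is purely twisted.

Now regard $A$ as an independent one-form, and work with twisted forms built covariantly from $g$ and $A$. The arguments above apply unchanged. An action found in this setting becomes $H$-local when we substitute the field $A$ of section 1. The anomaly of a local action is exact, so by (i) we may replace $dV$ by an invariant form $I=dV'$. By (ii) it suffices to prove the following claim: an invariant twisted $q$-form $I=dV'$, $q\leq D$, has an invariant twisted primitive.

We use induction on $q$. If $V'$ has positive order, its symbol is closed because $I$ is invariant. Subtracting exact forms $d(\beta(A))$ and using Lemma \ref{lemP}, we reach $V'=A\wedge C+J$ with $C$ and $J$ invariant and $dC=0$. Thus
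\beq
I=F\wedge C+dJ .
\eeq
The form $C-C|_{A=0}$ is exact by Wald's lemma with $\phi=A$. The form $C|_{A=0}$ is exact by the covariant Poincar\'e lemma, since there are no twisted characteristic forms of degree $q-2<D$. So $C=0$ if $q\leq2$. Otherwise $C=dC'$ with $C'$ invariant, by the induction hypothesis, and $I=d(F\wedge C'+J)$. \proofend

Finally consider Lifshitz scaling, $e^0\to\rme^{z\tau}e^0$ and $e^i\to\rme^\tau e^i$, with $z\neq0$ and $e^0\wedge de^0=0$, in any dimension $D\geq2$. Local forms are now required to be unchanged by constant rescalings of this kind. Multiplying the second term of \eqref{aether} by $1/z$ gives a field with $A\to A+d\tau$. The forms $\Gamma^{ij}=(\omega-\bar A)^{ij}$ are invariant, since the spatial components of $\omega^{ij}$ shift by $\overline{d\tau}^{\,ij}$ and its $e^0$ component is unchanged. The connection defined by
\beq
\nabla e^0=zA\otimes e^0,\qquad\nabla e^i=A\otimes e^i-\Gamma^{ij}\otimes e^j
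\eeq
is then invariant. With its torsion free part as $\hat\nabla$, the proofs of (i) and (ii) hold word for word.

\section{Characteristic forms have no invariant primitive}

This appendix proves Proposition \ref{propB}. The usual test is to integrate over a closed manifold. It cannot detect $F$, which is globally exact for a real geometry, so we pass to complex vielbeins.

Suppose that $\Theta\neq0$ and $\Theta(F,R_\Gamma)=dJ$. This equation and the infinitesimal invariance of $J$ are polynomial identities in the derivatives of $e^a_\mu$, in $1/\det e$ and in the derivatives of the gauge parameters. They therefore hold for holomorphic vielbeins on a complex manifold of complex dimension $D$, and for holomorphic gauge transformations with values in $\mathbb{C}^*\times H_{\mathbb{C}}$. Under these transformations $(-A,\Gamma)$ is a connection.

The polynomial $\Theta'(x,X)=\Theta(-x,X)$ is nonzero on the Lie algebra of a maximal torus of $\mathbb{C}^*\times H_{\mathbb{C}}$. The generators of the homomorphisms from $\mathbb{C}^*$ into this torus form a lattice, which is Zariski dense. Choose such a homomorphism $\chi$ whose generator $y$ has $\Theta'(y)\neq0$, and let $k_1,\ldots,k_D$ be its weights on $\mathbb{C}^D$. On the real torus $T^D$ take a complex line bundle $\mathcal{L}$ with $\int c_1(\mathcal{L})^n\neq0$, and put
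\beq
\mathcal{V}=\mathcal{L}^{k_1}\oplus\ldots\oplus\mathcal{L}^{k_D}.
\eeq
As a real bundle $\mathcal{V}$ has rank $2D$ over a base of dimension $D$, so $\mathcal{V}\cong\mathbb{R}^D\oplus\nu$ for some bundle $\nu$ of rank $D$. Let $\mathcal{X}$ be the total space of $\nu$, and pull $\mathcal{L}$ and $\mathcal{V}$ back to it. Since $T^D$ is parallelizable, $T\mathcal{X}\cong\mathcal{V}$, which makes $\mathcal{X}$ almost complex. A Morse function on $T^D$ plus the squared fibre norm is an exhausting Morse function on $\mathcal{X}$ with all indices at most $D$.

Eliashberg's theorem \cite{Eliashberg} states that on an open manifold of real dimension $2D>4$ with such a function, any almost complex structure is homotopic to a Stein complex structure. Give $\mathcal{X}$ this structure. On a Stein manifold the topological and holomorphic classifications of complex vector bundles coincide \cite{Grauert}. So $\mathcal{L}$ can be made holomorphic, with transition functions $g_{\alpha\beta}$, and $T\mathcal{X}\cong\mathcal{V}$ holds holomorphically. In other words, $\mathcal{X}$ is covered by holomorphic vielbeins with transition functions $\chi(g_{\alpha\beta})$.

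The invariant form $J$ is then globally defined on $\mathcal{X}$, and Stokes' theorem on the zero section gives $\int_{T^D}\Theta(F,R_\Gamma)=0$. On the other hand, $(-A,\Gamma)$ is a connection on the principal bundle associated with $\mathcal{L}$ through $\chi$. The Chern-Weil theorem gives
\beq
\int_{T^D}\Theta(F,R_\Gamma)=\pm(2\pi\rmi)^n\,\Theta'(y)\int_{T^D}c_1(\mathcal{L})^n\neq0 ,
\eeq
a contradiction. \proofend

\end{document}
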